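\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4}
\usepackage[bookmarks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Flux of TASEP with dilute disorder]{A short proof of the dilute limit for the flux of TASEP with site disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bahadoran and Bodineau on the totally asymmetric simple exclusion process (TASEP) with rare slow sites: the flux has a flat segment, and both this segment and the whole flux have explicit limits as the density of slow sites vanishes. Their assumption on the maximal current in finite boxes is not needed, so Bernoulli disorder is covered, and we obtain a polynomial rate of convergence. The proof follows a single number, a finite-size density, as the length scale is doubled.
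\end{abstract}
\maketitle

\section{Introduction}

On large scales, a driven lattice gas is described by its flux, which expresses the particle current as a function of the density. The flux of the homogeneous TASEP is the parabola $\rho(1-\rho)$. If the jump rates are i.i.d.\ random variables attached to the sites, a concave flux still exists, as Sepp\"al\"ainen showed \cite{sep}, but no formula for it is known.

Suppose that a small proportion $\eps$ of the sites have a random rate with minimal value $r\in(0,1)$, and that the others have rate $1$. Long slow stretches then keep the current below $r/4$. Simulations and heuristic arguments of Tripathy and Barma \cite{tb} and Krug \cite{kru} predicted that the flux equals $r/4$ on an interval of densities, whose length tends to $\sqrt{1-r}$ as $\eps\to0$.

\medskip

Bahadoran and Bodineau \cite{bb} proved this prediction, together with the convergence of the flux to the parabola truncated at height $r/4$. Their proof is a multiscale analysis of the associated last passage percolation (LPP). It relies on a hypothesis {\bf (H)} on the maximal current in finite boxes, which they checked under a tail condition on the rates and left open for Bernoulli disorder. Sly \cite{sly} then found a very short proof that a flat segment exists for every nonconstant i.i.d.\ disorder. The segment he obtains has limiting length $(1-r)/2$, so his result gives neither of the two dilute limits. To our knowledge, \cite{bb} contains the only earlier proof of these limits.

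\medskip

In this paper we prove the full result of \cite{bb}, without {\bf (H)} and with an error $O(\eps^{1/10})$. For a given current $J\le r/4$, we define a number $\rho_L$, which plays the role of the density needed to carry $J$ over a distance $L$. It involves only paths of height at most $L^{3/2}$, so for fixed $L$ and small $\eps$ it is controlled by the homogeneous model. Everything then follows from one inequality, uniform in small $\eps$:
\[
\rho_{2L}\le\rho_L+CL^{-1/5}.
\]
To prove it, we cut a path in two. The price is a fluctuation term, roughly the square root of the height, which is much smaller than $L$. One of the halves may exceed the height $L^{3/2}$, but such tall paths are not competitive. The reason is that a fast site is typically within distance $O(\log L)$ of any point, and short detours through fast sites show that the passage time stays well below that of the homogeneous model of rate $r$.

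\medskip

Several ingredients come from earlier work. The number $\rho_L$ is a disorder-averaged relative of the densities $\rho_n$ of \cite{bb}, where passage times are also split into an optimization of means and a fluctuation term. The coupling behind the detour estimate is Sly's \cite{sly}, and proving a strict inequality by local changes of an optimal path goes back to van den Berg and Kesten \cite{vdbk}. Combining concentration with approximate subadditivity is classical in first passage percolation \cite{kes,hn}. The new points are the detour estimate, which takes the place of {\bf (H)}, and the observation that the recursion closes on $\rho_L$ alone. This removes the nested good blocks, the path skeletons, the restricted passage times and the recursion on functions of \cite{bb}. We quote only three results: Sepp\"al\"ainen's formula for the flux, Rost's shape theorem and the Gaussian concentration inequality.

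\medskip

Section \ref{sec:results} contains the statements, and Section \ref{sec:lpp} translates them into LPP. The doubling inequality is derived in Section \ref{sec:renorm} from two lemmas, which are proved in Section \ref{sec:lemmas}. Section \ref{sec:completion} concludes. The known elementary bounds on the flux are reproved in the appendix.

\section{Notation and results}\label{sec:results}

\subsection{The model and its flux}
Let $\N=\{0,1,\ldots\}$. Fix $r\in(0,1)$ and a probability measure $Q$ on $[r,1]$ whose support contains $r$. For $\eps\in(0,1)$, the rates $\alpha=(\alpha(x))_{x\in\Z}$ are i.i.d.\ with law
\[
(1-\eps)\delta_1+\eps Q .
\]
We write $\mathcal P_\eps$ and $\mathcal E_\eps$ for the corresponding probability and expectation. A site $x$ is \emph{fast} if $\alpha(x)=1$, and is a \emph{defect} otherwise. Given $\alpha$, each site holds at most one particle, and a particle at $x$ moves to $x+1$ at rate $\alpha(x)$ when that site is vacant.

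Start from a configuration with asymptotic density $\rho$ on both half-lines. By \cite{sep}, for almost every $\alpha$, the number of jumps across a given bond up to time $t$, divided by $t$, converges in probability to a constant $f_\eps(\rho)$. The function $f_\eps$ is the \emph{flux}.

\subsection{The flat segment in the dilute regime}
Set
\[
f^0(\rho):=\min\Big\{\rho(1-\rho),\frac r4\Big\},\qquad
\rho_c(0):=\frac{1-\sqrt{1-r}}2 ,
\]
so that $f^0=r/4$ exactly on $[\rho_c(0),1-\rho_c(0)]$. The following facts are known \cite{sep,kru,bb}; see Appendix \ref{app} for a proof.

\begin{proposition}\label{prop:basic}
For $\rho\in[0,1]$, we have $f_\eps(\rho)=f_\eps(1-\rho)\le f^0(\rho)$. Moreover $f_\eps(1/2)=r/4$.
\end{proposition}

The left endpoint of the flat segment is
\[
\rho_c(\eps):=\inf\big\{\rho\in[0,1/2]:\ f_\eps= r/4\text{ on }[\rho,1-\rho]\big\}.
\]
Throughout the paper, $C$ denotes a constant that depends only on $r$ and may change from line to line.

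\begin{theorem}\label{th:plateau}
For every $Q$ and every $\eps\in(0,1)$,
\[
\rho_c(0)\le\rho_c(\eps)\le\rho_c(0)+C\eps^{1/10}.
\]
In particular, $\rho_c(\eps)<1/2$ for small $\eps$, and $\rho_c(\eps)\to\rho_c(0)$ as $\eps\to0$.
\end{theorem}

\begin{theorem}\label{th:dilute}
For every $Q$, every $\eps\in(0,1)$ and every $\rho\in[0,1]$,
\[
f^0(\rho)-C\eps^{1/10}\le f_\eps(\rho)\le f^0(\rho).
\]
In particular, $f_\eps\to f^0$ uniformly as $\eps\to0$.
\end{theorem}

Under hypothesis {\bf (H)}, the last sentences of these two statements are the main theorems of \cite{bb}. We have not tried to optimize the exponent $1/10$.

\section{Last passage formulation}\label{sec:lpp}

\subsection{Passage times in the wedge}
Let $(Y_v)_{v\in\Z^2}$ be i.i.d.\ exponential variables of mean $1$, independent of $\alpha$. The symbols $\Prob$ and $\Exp$ always refer to a fixed $\alpha$. A \emph{path} is a sequence $\gamma=(\gamma_0,\ldots,\gamma_n)$ in $\Z^2$ made of right steps $(1,0)$ and left steps $(-1,1)$. We call the first coordinate of a vertex its \emph{column} and the second its \emph{height}. If $i_l$ is the column of $\gamma_l$, the weight of $\gamma$ is
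\[
T^\alpha(\gamma):=\sum_{l=1}^n \frac{Y_{\gamma_l}}{\alpha(i_l)} .
\]
The first vertex is omitted, so that weights add under concatenation; this does not affect the limits below. Let $T^\alpha(x,y)$ be the largest weight of a path from $(0,0)$ to $(x,y)$. For $x\ge0$, such a path has $x+2y$ steps and stays in the columns $[-y,x+y]$. Finally, let $\mathcal W:=\{(x,y)\in\R^2: y>0,\ x+y>0\}$.

\begin{theorem}[Sepp\"al\"ainen \cite{sep}; see also {\cite[Section 3]{bb}}]\label{th:sep}
For $(x,y)\in\mathcal W$, the limit
\[
\tau_\eps(x,y):=\lim_{N\to\infty}\frac1N T^\alpha(\lfloor Nx\rfloor,\lfloor Ny\rfloor)
\]
exists $\mathcal P_\eps\otimes\Prob$-almost surely. The function $\tau_\eps$ is deterministic, concave and positively $1$-homogeneous, and
\[
f_\eps(\rho)=\inf_{x\in\R}\,[k_\eps(x)+\rho x],\quad\text{where}\quad
k_\eps(x):=\inf\{y:(x,y)\in\mathcal W,\ \tau_\eps(x,y)>1\}.
\]
\end{theorem}

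By homogeneity, the last formula can be written as
\begin{equation}\label{eq:flux}
f_\eps(\rho)=\inf_{(x,y)\in\mathcal W}\frac{\rho x+y}{\tau_\eps(x,y)} .
\end{equation}

We write $T^1$ for passage times in the environment $\alpha\equiv1$. Rost's theorem \cite{rost} states that their almost sure limit is $g(x,y):=(\sqrt{x+y}+\sqrt y)^2$. Since $T^1\le T^\alpha\le T^1/r$, we have $g\le\tau_\eps\le g/r$. For $x,y\in\N$, the variable $T^1(Nx,Ny)$ dominates a sum of $N$ independent copies of $T^1(x,y)$, so the law of large numbers gives
\begin{equation}\label{eq:mean}
\Exp\, T^1(x,y)\le g(x,y)\le 2(x+2y).
\end{equation}
We shall also use the identity
\begin{equation}\label{eq:square}
\rho x+y-\rho(1-\rho)\,g(x,y)=\big(\rho\sqrt{x+y}-(1-\rho)\sqrt y\,\big)^2\ge0 .
\end{equation}

\subsection{Reformulation of Theorems \ref{th:plateau} and \ref{th:dilute}}
In view of \eqref{eq:flux}, we need upper bounds on $\tau_\eps$. Both theorems will follow from the fact that \eqref{eq:square} almost holds with $\tau_\eps$ in place of $g$, as long as $\rho(1-\rho)\le r/4$.

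\begin{theorem}\label{th:passage}
For $\eps\le e^{-20}$, $\rho\in(0,\rho_c(0)]$ and $y>0$,
\[
\rho(1-\rho)\,\tau_\eps(1,y)\le\rho+C\eps^{1/10}+y .
\]
\end{theorem}

\section{Renormalization by doubling}\label{sec:renorm}

\subsection{A finite-size density}
Fix $\rho\in(0,\rho_c(0)]$ and put $J:=\rho(1-\rho)\le r/4$. For an integer $L\ge1$ and a real $h\ge0$, define
\[
M^\alpha(L,y):=\Exp\,T^\alpha(L,y),\qquad
R^\alpha(L,h):=\frac1L\max_{y\in\N,\ y\le h}\big[J M^\alpha(L,y)-y\big].
\]
By \eqref{eq:mean}, $rM^\alpha(L,y)\le2(L+2y)$, and hence $JM^\alpha(L,y)-y\le L/2$. The term $y=0$ is nonnegative, so
\begin{equation}\label{eq:range}
0\le R^\alpha(L,h)\le 1/2 .
\end{equation}
The finite-size density is
\[
\rho_L:=\mathcal E_\eps\, R^\alpha(L,L^{3/2}).
\]

\begin{proposition}\label{prop:doubling}
For $\eps\le e^{-20}$ and $L\ge1$, we have $\rho_{2L}\le\rho_L+CL^{-1/5}$.
\end{proposition}

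\subsection{Two estimates in a fixed environment}
The first lemma improves the bound $rM^\alpha(L,y)\le2(L+2y)$ when fast sites are never far away.

\begin{lemma}\label{lem:detour}
Let $1\le m\le L$ and $y\ge0$ be integers. If $[-y,L+y]$ does not contain $m$ consecutive defects, then
\[
rM^\alpha(L,y)\le(2-\sigma_m)(L+2y),\qquad\text{where}\quad\sigma_m:=\frac{1-r}{2m}\,e^{-4m}.
\]
\end{lemma}

The second lemma allows us to exchange a maximum and an expectation.

\begin{lemma}\label{lem:fluct}
Let $\Gamma_1,\ldots,\Gamma_N$ be finite nonempty sets of paths, and let $X_i:=\max_{\gamma\in\Gamma_i}T^\alpha(\gamma)$. Then
\[
\Big(\Exp\max_i X_i\Big)^{1/2}\le\Big(\max_i\Exp X_i\Big)^{1/2}+\Big(\frac{1+\log N}r\Big)^{1/2}.
\]
\end{lemma}

\subsection{Proof of Proposition \ref{prop:doubling}}
By \eqref{eq:range}, we may assume that $L$ is larger than a constant depending only on $r$.

\medskip\noindent
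{\bf Step 1.} {\it Cutting a path in two.}
Let $y\le(2L)^{3/2}\le3L^{3/2}$. Every path from $(0,0)$ to $(2L,y)$ visits a vertex $(L,z)$ with $0\le z\le y$. The largest weight $X_z$ of such a path through $(L,z)$ satisfies
\[
\Exp X_z=M^\alpha(L,z)+M^{\alpha'}(L,y-z)\le CL^{3/2},\qquad \alpha':=\alpha(L+\cdot).
\]
Apply Lemma \ref{lem:fluct} with $N=y+1$ and take squares. The error is at most $CL^{3/4}\sqrt{\log L}\le CL^{4/5}$, so
\[
M^\alpha(2L,y)\le\max_{0\le z\le y}\big[M^\alpha(L,z)+M^{\alpha'}(L,y-z)\big]+CL^{4/5}.
\]
Multiply by $J$, subtract $y=z+(y-z)$, maximize over $y$ and divide by $2L$:
\[
R^\alpha\big(2L,(2L)^{3/2}\big)\le\tfrac12R^\alpha(L,3L^{3/2})+\tfrac12R^{\alpha'}(L,3L^{3/2})+CL^{-1/5}.
\]
Since $\alpha$ and $\alpha'$ have the same law, we obtain
\begin{equation}\label{eq:step1}
\rho_{2L}\le\mathcal E_\eps\, R^\alpha(L,3L^{3/2})+CL^{-1/5}.
\end{equation}

\noindent
{\bf Step 2.} {\it Discarding tall paths.}
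Take $m:=\lceil(\log L)/10\rceil$. Then $e^{-4m}\ge e^{-4}L^{-2/5}$, so for large $L$ we have $1\le m\le L$ and $\sigma_m\ge L^{-1/2}$. Call $\alpha$ \emph{good} if $[-3L^{3/2},L+3L^{3/2}]$ does not contain $m$ consecutive defects. Since $\eps^m\le e^{-20m}\le L^{-2}$,
\[
\mathcal P_\eps(\alpha\text{ is not good})\le8L^{3/2}\eps^m\le8L^{-1/2}.
\]
If $\alpha$ is good and $L^{3/2}<y\le3L^{3/2}$, Lemma \ref{lem:detour} and $J\le r/4$ give
\[
JM^\alpha(L,y)-y\le\frac{2-\sigma_m}4\,(L+2y)-y\le\frac{L-\sigma_my}2\le0 .
\]
These heights therefore do not increase the maximum, that is, $R^\alpha(L,3L^{3/2})=R^\alpha(L,L^{3/2})$. Using \eqref{eq:range} when $\alpha$ is not good, we get
\[
\mathcal E_\eps\, R^\alpha(L,3L^{3/2})\le\rho_L+4L^{-1/2}.
\]
Together with \eqref{eq:step1}, this proves the proposition.\qed

\section{Proof of Lemmas \ref{lem:detour} and \ref{lem:fluct}}\label{sec:lemmas}

\subsection{Detours: proof of Lemma \ref{lem:detour}}
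Put $n:=L+2y$ and $K:=\lfloor n/m\rfloor$, so that $K\ge n/(2m)$.

We start with the coupling of \cite{sly}. For a vertex $v$ in column $i$, the variable $\omega_v:=rY_v/\alpha(i)$ is exponential with mean $w:=r/\alpha(i)\le1$. Let $U_v$ be $0$ with probability $w$, and exponential with mean $1$ otherwise, these variables being independent of each other and of $Y$. The Laplace transform of $\omega_v+U_v$ is
\[
\frac1{1+wt}\Big(w+\frac{1-w}{1+t}\Big)=\frac1{1+t}.
\]
Hence the last passage time $T'$ from $(0,0)$ to $(L,y)$ for the weights $\omega+U$ has the law of $T^1(L,y)$, and $\Exp T'\le2n$ by \eqref{eq:mean}.

Let $\gamma$ be the optimal path for the weights $\omega$; its $\omega$-weight is $rT^\alpha(L,y)$. Cut its first $Km$ steps into $K$ pieces of $m$ steps, with $\omega$-weights $W_1,\ldots,W_K$. Suppose that the $l$-th piece starts from a vertex $u$ in column $i$, and has $p$ right steps and $q=m-p$ left steps. By reordering these steps, we can make it pass through any of the vertices
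\[
u+a(1,0)+b(-1,1),\qquad 0\le a\le p,\quad 0\le b\le q,\quad (a,b)\ne(0,0).
\]
These vertices occupy all the columns from $i-q$ to $i+p$, except for the extreme column $i$ when $pq=0$. So they occupy at least $m$ consecutive columns of $[-y,L+y]$, and one of them lies in a fast column. Choose such a vertex $v_l$ as a function of $\gamma$.

For the weights $\omega+U$, the original piece weighs at least $W_l$, and the detour through $v_l$ weighs at least $U_{v_l}$. Keeping the better of the two for each $l$, we find
\[
T'\ge rT^\alpha(L,y)+\sum_{l=1}^K(U_{v_l}-W_l)^+ .
\]
Now $v_l$ and $W_l$ are functions of $Y$, and $w=r$ in a fast column. Given $Y$, the $l$-th term thus has mean $(1-r)e^{-W_l}$. Moreover $\sum_l\Exp W_l\le rM^\alpha(L,y)\le2n\le4mK$. By Jensen's inequality,
\[
2n-rM^\alpha(L,y)\ge(1-r)\sum_{l=1}^K\Exp\, e^{-W_l}\ge(1-r)Ke^{-4m}\ge\sigma_mn .
\]
This is the claim.\qed

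\begin{remark}
The same argument shows that {\bf (H)} holds for every $Q$, although we do not use this. Let $T_{\infty,[0,N]}$ be the asymptotic passage time per unit height for paths confined to the columns $[0,N]$. In its LPP form \cite[Section 3.3]{bb}, {\bf (H)} asks that, for small $\eps$,
\[
\mathcal P_\eps\big(T_{\infty,[0,N]}\ge4/r-aN^{-b/2}\big)\le cN^{-\beta}\qquad\text{for all }N\ge1,
\]
with some $a,c,\beta>0$ and $b\in(0,2)$. Take for $\gamma$ the best confined path from $(0,0)$ to $(0,y)$. The detours stay in $[-m,N+m]$, so $rT_{\infty,[0,N]}\le4-2\sigma_m$ unless this interval contains $m$ consecutive defects. For $\eps\le e^{-20}$, the choice $m=\lceil(\log N)/10\rceil$ gives {\bf (H)} with $a=b=\beta=1$.
\end{remark}

\subsection{Fluctuations: proof of Lemma \ref{lem:fluct}}
The Gaussian concentration inequality \cite[Theorem 5.6]{blm} states that, if $Z$ is a standard Gaussian vector and $F$ is $\lambda$-Lipschitz, then
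\[
\Prob\big(F(Z)-\Exp F(Z)\ge t\big)\le e^{-t^2/(2\lambda^2)},\qquad t>0.
\]
Write $Y_v=|Z_v|^2/2$, with independent standard Gaussian vectors $Z_v\in\R^2$. For each path $\gamma$, the quantity $\sqrt{T^\alpha(\gamma)}$ is a seminorm of $Z=(Z_v)$, bounded by $|Z|/\sqrt{2r}$. As a maximum of such seminorms, $\sqrt{X_i}$ is $(2r)^{-1/2}$-Lipschitz. By a union bound, $D:=\max_i\big(\sqrt{X_i}-\Exp\sqrt{X_i}\,\big)^+$ satisfies
\[
\Exp D^2=\int_0^\infty\Prob(D^2>s)\,ds\le\int_0^\infty\min\{1,Ne^{-rs}\}\,ds=\frac{1+\log N}r .
\]
Since $\Exp\sqrt{X_i}\le\sqrt{\Exp X_i}$, we have $\max_i\sqrt{X_i}\le\max_i\sqrt{\Exp X_i}+D$. The lemma follows by taking $L^2$ norms.\qed

\section{Completion of the proofs}\label{sec:completion}

\subsection{Proof of Theorem \ref{th:passage}}
We start the recursion at $L:=\lceil\eps^{-1/2}\rceil$. If $[-L^{3/2},L+L^{3/2}]$ contains no defect, then $R^\alpha(L,L^{3/2})\le\rho$ by \eqref{eq:mean} and \eqref{eq:square}. This interval has at most $4L^{3/2}$ sites, so \eqref{eq:range} gives
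\[
\rho_L\le\rho+2\eps L^{3/2}\le\rho+C\eps^{1/4}.
\]
Summing the inequality of Proposition \ref{prop:doubling} over the scales $L_j:=2^jL$, we get
\[
\rho_{L_j}\le\rho_L+CL^{-1/5}\le\rho+C\eps^{1/10}\qquad\text{for all }j\ge0.
\]
Fix $y>0$. For large $j$ we have $L_jy\le L_j^{3/2}$, and therefore
\[
\frac J{L_j}\,\mathcal E_\eps\,\Exp\, T^\alpha(L_j,\lfloor L_jy\rfloor)\le\rho_{L_j}+y\le\rho+C\eps^{1/10}+y .
\]
Let $j\to\infty$. Theorem \ref{th:sep} and Fatou's lemma give the result.\qed

\subsection{Proof of Theorems \ref{th:plateau} and \ref{th:dilute}}
The bounds $f_\eps\le f^0$ and $\rho_c(0)\le\rho_c(\eps)\le1/2$ follow from Proposition \ref{prop:basic}. For the other two bounds, we may assume that $\eps\le e^{-20}$, by enlarging $C$. Let $\delta:=C\eps^{1/10}$ be the error in Theorem \ref{th:passage}. We claim that
\begin{equation}\label{eq:final}
f_\eps(\rho')\ge\rho(1-\rho)\qquad\text{if}\quad0<\rho\le\rho_c(0)\quad\text{and}\quad\rho+\delta\le\rho'\le1/2 .
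\end{equation}
By \eqref{eq:flux}, it suffices to show that $\rho(1-\rho)\tau_\eps(x,y)\le\rho'x+y$ on $\mathcal W$. For $x>0$, this follows from Theorem \ref{th:passage} by homogeneity. For $x\le0$,
\[
\rho(1-\rho)\,\tau_\eps(x,y)\le\frac{g(x,y)}4\le\frac x2+y\le\rho'x+y .
\]

With $\rho=\rho_c(0)$, the claim \eqref{eq:final} shows that $f_\eps(\rho')=r/4$ whenever $\rho_c(0)+\delta\le\rho'\le1/2$. By symmetry, $\rho_c(\eps)\le\rho_c(0)+\delta$, which proves Theorem \ref{th:plateau}.

For $\delta<\rho'\le1/2$, the choice $\rho=\min\{\rho'-\delta,\rho_c(0)\}$ in \eqref{eq:final} gives
\[
f_\eps(\rho')\ge f^0(\rho'-\delta)\ge f^0(\rho')-\delta .
\]
For $\rho'\le\delta$, we have $f^0(\rho')-\delta\le0\le f_\eps(\rho')$. Theorem \ref{th:dilute} follows by symmetry.\qed

\appendix
\section{Proof of Proposition \ref{prop:basic}}\label{app}

The map $(i,j)\mapsto(-i,i+j)$ exchanges right and left steps and preserves the joint law of the weights under $\mathcal P_\eps\otimes\Prob$. Hence $\tau_\eps(x,y)=\tau_\eps(-x,x+y)$, and \eqref{eq:flux} gives $f_\eps(\rho)=f_\eps(1-\rho)$.

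By \eqref{eq:square}, the infimum of $(\rho x+y)/g(x,y)$ over $\mathcal W$ is $\rho(1-\rho)$. Since $g\le\tau_\eps\le g/r$, formula \eqref{eq:flux} yields
\[
r\rho(1-\rho)\le f_\eps(\rho)\le\rho(1-\rho).
\]
It also yields $f_\eps\le1/\tau_\eps(0,1)$, so it remains to prove that $\tau_\eps(0,1)\ge4/r$.

Fix $r'>r$ and an integer $m\ge1$. Almost surely, there is a site $z\ge0$ such that $\alpha\le r'$ on $[z-m,z+m]$. Consider the paths from $(0,0)$ to $(0,Km+z)$ that visit $(z,0),(z,m),\ldots,(z,Km)$. Between two consecutive such vertices, they stay in the columns $[z-m,z+m]$. Thus $r'T^\alpha(0,Km+z)$ dominates a sum of $K$ independent copies of $T^1(0,m)$. Letting $K\to\infty$, we obtain
\[
r'\tau_\eps(0,1)\ge\frac1m\,\Exp\,T^1(0,m).
\]
By Rost's theorem and Fatou's lemma, the lower limit of the right-hand side as $m\to\infty$ is at least $g(0,1)=4$. Letting $r'\downarrow r$ ends the proof.\qed

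\end{document}
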